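\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Om{\Omega}
\def\p{\partial}
\def\db{\bar\partial}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\cR{\mathcal R}
\def\cC{\mathcal C}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\Re{\operatorname{Re}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}

\title{\bf Convergence and variational source conditions for $L^p$-regularization of Calder\'on's problem}
\author{Claude}
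\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Tikhonov regularization with an $L^2$-penalty converges for the planar Calder\'on problem. Let the admissible conductivities take values in $[a,b]$, and let the a priori guess be a constant $c$. A measurable conductivity $\gamma$ lying strictly between these bounds is recovered if and only if the Beurling transform of $(\gamma-c)^2$ differs from a holomorphic function by at most $2\gamma(\gamma-c+a)$. Otherwise no choice of the regularization parameter gives weak convergence, even for exact data. Polygonal inclusions are never recovered, and failure is generic for all $L^p$-penalties, $1<p<\infty$, in every dimension $n\ge2$. For planar $\gamma\in H^s$, $s>3$, a variational source condition (VSC) holds if and only if the criterion holds with a margin. The $L^2$-error is then $O(|\log\delta|^{-s})$, and this exponent is optimal.
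\end{abstract}

\section{Introduction}

We study the ill-posed operator equation
\begin{equation}\label{op}
\Lambda_\sigma=y\quad\text{in } Y:=B(H^{1/2}(\p\Om),H^{-1/2}(\p\Om)),
\end{equation}
where $\Om\subset\R^n$, $n\ge2$, is a bounded smooth domain and $\Lambda_\sigma$ is the Dirichlet-to-Neumann map of $\nabla\cdot(\sigma\nabla u)=0$. This is Calder\'on's problem, the model for electrical impedance tomography. For fixed $0<a<b$, the unknown is sought in
\[
D:=\{\sigma\in L^\infty(\Om)\mid a\le\sigma\le b\ \text{a.e.}\}.
\]
The true conductivity is denoted by $\gamma$. We always assume that it belongs to the set $D^\circ$ of functions whose essential range lies in $(a,b)$. Given data with $\|y^\delta-\Lambda_\gamma\|_Y\le\delta$ and a parameter $\alpha>0$, the Tikhonov method minimizes
\begin{equation}\label{Tik}
T^\delta_\alpha(\sigma):=\|\Lambda_\sigma-y^\delta\|_Y^2+\alpha\cR(\sigma),\qquad \cR(\sigma):=\int_\Om\rho(\sigma)\,dx,
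\end{equation}
over $D$. Here $\rho\in C^1([a,b])$ is convex. The $L^p$-penalty with the a priori guess $c\ge0$ corresponds to $\rho(t)=|t-c|^p$, $1<p<\infty$.

The classical convergence theory \cite{EKN} requires a weakly sequentially closed forward operator. Rates are then derived from a \emph{variational source condition} (VSC), a concept due to Hofmann et al.\ \cite{HKPS} and verified for inverse scattering by Hohage and Weidling \cite{HW}. For $L^p$-penalties, Chen and Yousept \cite{CY} deduced VSC from smoothness of the solution and a stability estimate in a weak norm, valid on the whole admissible set. They applied this to the zeroth-order coefficient of an elliptic equation. For the leading coefficient in \eqref{op}, both weak closedness and the stability estimate fail, because oscillating scalar conductivities homogenize to anisotropic ones.

The convergence theorems for \eqref{op} of Rondi \cite{Ron08} and Jin and Maass \cite{JM} avoid this difficulty by using penalties that give strong compactness, such as the total variation or an $H^1$-norm. The VSC of Weidling \cite{Wei}, used by Kaltenbacher \cite{Kal}, rests on the reduction to a Schr\"odinger equation and so concerns regular conductivities. The role of homogenization was recognized by Kohn and Vogelius \cite{KV}. Closest to our work are the examples of Alessandrini and Cabib \cite{AC} and Rondi \cite{Ron16}, in which the data converge while the conductivities do not converge weakly to $\gamma$; see also \cite{FKR}. These examples do not involve a penalty. To our knowledge, it has remained open whether an $L^p$-penalty selects the true conductivity.

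We answer this question for $n=p=2$ (Theorem \ref{the:main}). Let $S$ be the Beurling transform and let $\Om$ be simply connected. The method converges if and only if
\begin{equation}\label{crit}
\big|S[(\gamma-c)^2]-H\big|\le 2\gamma(\gamma-c+a)\quad\text{a.e. in $\Om$, for some holomorphic } H.
\end{equation}
No regularity of $\gamma$ is assumed, and the case of equality is included. For instance, a disc of conductivity $t$ in the background $c$ is recovered exactly when $c-a\le t\le c+\sqrt{2ac}$, whereas a square is not recovered for any $t\ne c$. The necessary condition extends to all $p$ and $n$ and shows that failure is generic (Corollary \ref{cor:fail}). For planar conductivities equal to $c$ near the boundary, $p=2$ is the largest exponent for which any $\gamma\not\equiv c$ can be recovered.

The last part of the paper characterizes VSC for $\gamma\in H^s(\Om)$, $s>3$. It holds if and only if \eqref{crit} holds with a number smaller than $a$ in place of $a$ (Theorem \ref{the:vsc}), and it gives a logarithmic rate with the optimal exponent (Corollary \ref{cor:rate}). The proof replaces the stability hypothesis of \cite{CY} by an estimate with a quadratic defect, valid for all measurable $\sigma\in D$ (Theorem \ref{the:stab}).

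\section{Preliminaries}

We write $\|\cdot\|_r$ for the $L^r$-norm. The notation $A\lesssim B$ means $A\le CB$, and $A\cong B$ means $A\lesssim B\lesssim A$. Constants may depend on $\Om,a,b,\rho,\gamma$ and $s$, but never on $\sigma\in D$.

\subsection{Convergence of the Tikhonov method}

Since existence of minimizers of \eqref{Tik} is not guaranteed, we work with \emph{$\eta$-minimizers}, i.e., elements $\sigma\in D$ with $T_\alpha^\delta(\sigma)\le\inf_DT^\delta_\alpha+\alpha\eta$. Exact minimizers are included.

\begin{Definition}
(i) We say that $\gamma$ is \emph{recovered} if, whenever $\alpha_j,\eta_j,\delta_j^2/\alpha_j\to0$, every sequence of $\eta_j$-minimizers of $T^{\delta_j}_{\alpha_j}$ converges to $\gamma$ in $L^2(\Om)$, for every choice of the data.

(ii) We say that $\gamma$ is \emph{lost} if there are $\eta>0$ and a weak $L^2$-neighborhood of $\gamma$ that contains no $\eta$-minimizer for any $\alpha>0$ and any data with $\delta^2\le\alpha\eta$.
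\end{Definition}

Part (ii) covers exact data and every $\alpha>0$. It therefore excludes convergence for all parameter choice rules. We call a sequence $\{\sigma_j\}\subset D$ \emph{consistent} if $\Lambda_{\sigma_j}\to\Lambda_\gamma$ in $Y$.

\begin{Lemma}\label{lem:basic}
If every consistent sequence with $\limsup\cR(\sigma_j)\le\cR(\gamma)$ converges to $\gamma$ in $L^2(\Om)$, then $\gamma$ is recovered. If some consistent sequence satisfies $\lim\cR(\sigma_j)<\cR(\gamma)$, then $\gamma$ is lost.
\end{Lemma}
\begin{proof}
The first claim follows from $T_{\alpha_j}^{\delta_j}(\sigma_j)\le\delta_j^2+\alpha_j(\cR(\gamma)+\eta_j)$. For the second, write $\lim\cR(\sigma_j)=\cR(\gamma)-3\eta$. Then $\inf T_\alpha^\delta\le\delta^2+\alpha(\cR(\gamma)-3\eta)$. If $\delta^2\le\alpha\eta$, all $\eta$-minimizers thus lie in the closed convex set $\{\sigma\in D\mid\cR(\sigma)\le\cR(\gamma)-\eta\}$.
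\end{proof}

\subsection{Homogenization}\label{sec:hom}

We say that $\{\sigma_j\}\subset D$ \emph{generates} $(A,\nu)$ if $\sigma_jI$ H-converges to the matrix field $A$ and $\{\sigma_j\}$ generates the Young measure $\nu=\{\nu_y\}_{y\in\Om}$ on $[a,b]$. We abbreviate $\la\phi(t)\ra:=\int\phi\,d\nu_y$. The following facts can be found in \cite[Chapters 1 and 2]{All}.

Every sequence in $D$ has a subsequence generating a pair $(A,\nu)$, where $A$ is symmetric and $\la t^{-1}\ra^{-1}I\le A\le\la t\ra I$. Along it, $\Lambda_{\sigma_j}\to\Lambda_A$ in the weak operator topology. H-convergence is metrizable and local, and it is implied by convergence a.e. Laminating two diagonal tensors with normal $\mathbf e_i$ produces the harmonic mean of their $i$-th entries and the arithmetic means of the other entries.

Let $\mathcal G$ be the set of constant pairs obtained from the pairs $(tI,\delta_t)$, $t\in[a,b]$, by finitely many laminations. Every measurable field with values in $\mathcal G$ is generated by a sequence in $D$. Indeed, it is the a.e.\ limit of $\mathcal G$-valued fields that are constant on small cubes, so locality and a diagonal argument apply. If $(A,\nu)=(\gamma I,\delta_\gamma)$ near $\p\Om$, locality allows us to take $\sigma_j=\gamma$ in a fixed neighborhood of $\p\Om$. In this case $\Lambda_{\sigma_j}\to\Lambda_A$ in $Y$ (see \cite{AC} or \cite[Theorem 1.1]{FKR}).

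We also need a bound obtained by the translation method of Murat--Tartar and Lurie--Cherkaev \cite{Tar85,LC}. We include its proof for a continuum of phases.

\begin{Lemma}\label{lem:bounds}
Let $n=2$, let $\{\sigma_j\}\subset D$ generate $(A,\nu)$, and suppose that the eigenvalues $\lambda_1\ge\lambda_2$ of $A$ satisfy $\lambda_1\lambda_2>a^2$ a.e. Then, a.e.\ in $\Om$,
\begin{equation}\label{bounds}
\la t\ra\ge\lambda_1,\qquad \Big\la\frac1t\Big\ra\ge\frac1{\lambda_2},\qquad \Big\la\frac2{t+a}\Big\ra\ge\frac{\lambda_1+\lambda_2-2a}{\lambda_1\lambda_2-a^2}.
\end{equation}
\end{Lemma}
\begin{proof}
The first two bounds were recalled above. Splitting $F\in\R^{2\times2}$ into its conformal and anticonformal parts gives, for $t\ge a$,
\[
t|F|^2+2a\det F\ge\tfrac{t+a}2(\tr F)^2\ge2\tr F-\tfrac2{t+a}.
\]
For a constant matrix $X$, the correctors of H-convergence are maps $U_j\rightharpoonup Xy$ in $H^1(\Om;\R^2)$ with $\sigma_j|DU_j|^2\to\tr(XAX^T)$ in distributions. Also $\det DU_j\to\det X$ in distributions. Hence $\la2/(t+a)\ra\ge2\tr X-\tr(XAX^T)-2a\det X$ a.e., simultaneously for all $X$ by density. Maximizing over the matrices that are diagonal in an eigenbasis of $A(y)$ proves the third bound.
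\end{proof}

For a diffeomorphism $\Phi$ of $\overline\Om$ that fixes the boundary, put
\[
\Phi_*\gamma:=\big(\gamma\,D\Phi\, D\Phi^T/\det D\Phi\big)\circ\Phi^{-1}.
\]
A change of variables gives $\Lambda_{\Phi_*\gamma}=\Lambda_\gamma$. In the plane there is a converse.

\begin{Proposition}[{Astala, Lassas and P\"aiv\"arinta \cite[Theorem 1]{ALP}}]\label{pro:ALP}
Let $\Om\subset\R^2$ be simply connected, and let $A$ be a bounded, measurable, symmetric and uniformly positive matrix field with $\Lambda_A=\Lambda_\gamma$. Then $A=\Phi_*\gamma$ for a quasiconformal homeomorphism $\Phi\in H^1(\Om;\R^2)$ of $\Om$ with $\Phi|_{\p\Om}=\mathrm{id}$.
\end{Proposition}

\subsection{Cauchy and Beurling transforms}

We identify $\R^2$ with $\C$. Let $\cC$ and $\bar\cC$ be the convolutions with $1/(\pi z)$ and $1/(\pi\bar z)$. They invert $\db$ and $\p$, and they map compactly supported elements of $H^r$ into $H^{r+1}_{\rm loc}$. The Beurling transform $S=\p\cC$ is an isometry of $L^2(\C)$, and its norm on $L^r(\C)$ tends to $1$ as $r\to2$ (see \cite{AIM}). Functions on $\Om$ are extended by zero before these operators are applied.

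\begin{Lemma}\label{lem:dual}
For real $w,\kappa\in L^\infty(\Om)$, there is a holomorphic $H$ with $|Sw-H|\le\kappa$ a.e.\ in $\Om$ if and only if
\begin{equation}\label{dual}
\int_\Om w\Re\p v+\kappa|\db v|\,dx\ge0\quad\forall v\in C_c^\infty(\Om;\C).
\end{equation}
\end{Lemma}
\begin{proof}
One implication follows from $\int w\,\p v=\int(Sw-H)\db v$. Conversely, assume \eqref{dual}. Taking $v=j^{-1}\chi e^{ijx_1}$ with $0\le\chi\in C_c^\infty(\Om)$ and $j\to\infty$ shows that $\kappa\ge0$. Multiplying $v$ by unimodular constants gives $|\int w\,\p v|\le\int\kappa|\db v|$. By the Hahn--Banach theorem, $\int w\,\p v=\int\phi\,\db v$ for some $\phi$ with $|\phi|\le\kappa$. Then $Sw-\phi$ is holomorphic by Weyl's lemma.
\end{proof}

The next lemma is a form of the classical similarity principle.

\begin{Lemma}\label{lem:sim}
Let $B$ be a disc. Let $V\in H^1_{\rm loc}(\C)$ be holomorphic outside $\overline B$ and vanish at infinity. If $|\db V|\le C_0|V|+|F|$ in $B$, then $\|V\|_{L^2(3B)}\le C(B,C_0)\|F\|_{L^{4/3}(B)}$.
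\end{Lemma}
\begin{proof}
Write $\db V=gV+F_1$ with $|g|\le C_01_B$ and $|F_1|\le|F|1_B$. The function $\cC g$ is bounded, and $e^{-\cC g}V=\cC(e^{-\cC g}F_1)$ by Liouville's theorem. Young's inequality gives the claim.
\end{proof}

\section{Necessary conditions for convergence in $L^p(\Om)$}

In this section $n\ge2$ is arbitrary. Let $t_0:\Om\to[a,b]$ be measurable with $\operatorname{ess\,inf}(\gamma-t_0)>0$, for instance $t_0=a$. We put
\[
g:=\rho(\gamma)-\frac{n-2}n\gamma\rho'(\gamma),\qquad
\kappa:=\gamma\Big(\rho'(\gamma)+nt_0\frac{\rho(t_0)-\rho(\gamma)-\rho'(\gamma)(t_0-\gamma)}{(t_0-\gamma)^2}\Big).
\]
For $v\in C_c^\infty(\Om;\R^n)$, let $N(v)\ge0$ be the largest eigenvalue of the trace-free part of $(Dv+Dv^T)/2$, and let
\[
I(v):=\int_\Om g\dv v+2\kappa N(v)\,dx.
\]
If $n=2$, then $g=\rho(\gamma)$, $\dv v=2\Re\p v$ and $N(v)=|\db v|$. Thus $I(v)$ is twice the integral in \eqref{dual} with $w=\rho(\gamma)$.

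\begin{Theorem}\label{the:nec}
Let $v\in C_c^\infty(\Om;\R^n)$. For every small $\ep>0$ there is a consistent sequence such that
\begin{align}
\lim_{j\to\infty}\cR(\sigma_j)&=\cR(\gamma)+\ep I(v)+o(\ep),\label{var1}\\
\lim_{j\to\infty}\|\sigma_j-\gamma\|_2^2&\ge2n\ep\int_\Om t_0\gamma N(v)\,dx+o(\ep).\label{var2}
\end{align}
In particular, $\gamma$ is lost if $I(v)<0$ for some $v$.
\end{Theorem}

\begin{Remark}
As in \cite{AC,Ron16}, we deform $\gamma$ by a diffeomorphism and approximate the resulting tensor by scalar mixtures. The additional point is to compute the penalty of the mixture. For $n=p=2$ and $t_0=a$, Theorem \ref{the:main} shows that these competitors detect every failure of convergence.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{the:nec}]
Let $\Phi=\mathrm{id}+\ep v$ and $A=\Phi_*\gamma$, so that $\Lambda_A=\Lambda_\gamma$. We have
\[
A\circ\Phi=\gamma\big(I+\ep(Dv+Dv^T-(\dv v)I)\big)+O(\ep^2).
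\]
Its eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ therefore satisfy
\begin{equation}\label{eig}
\lambda_1-\gamma=\ep\gamma\Big(2N(v)-\frac{n-2}n\dv v\Big)+O(\ep^2),\quad
\sum_i(\lambda_1-\lambda_i)=2n\ep\gamma N(v)+O(\ep^2).
\end{equation}

Fix $x$ and work in an eigenbasis of $A(\Phi(x))$. Starting from $\tau I$, laminate successively with $t_0I$, using the normals $\mathbf e_2,\dots,\mathbf e_n$ and the volume fractions $\theta_2,\dots,\theta_n$. The result is a diagonal tensor with entries $\ell_i$ and the measure
\[
\Theta\delta_\tau+(1-\Theta)\delta_{t_0},\qquad\Theta:=\prod_{i\ge2}(1-\theta_i),
\]
whose mean is $\ell_1$. Since $\ell_i=\ell_1$ when $\theta_i=0$, we can write $\ell_1-\ell_i=\theta_iG_i(\tau,t_0,\theta)$ with smooth $G_i$. Comparing the arithmetic and harmonic means gives $G_i(\tau,t_0,0)=(\tau-t_0)^2/t_0>0$.

We apply the inverse function theorem at $(\tau,\theta)=(\gamma,0)$, uniformly over the compact range of $(\gamma,t_0)$. For small $\ep$ it gives $\ell_i=\lambda_i$ for all $i$, with
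\[
\tau=\gamma+O(\ep)\in[a,b],\qquad 0\le\theta_i=\frac{t_0(\lambda_1-\lambda_i)}{(\gamma-t_0)^2}+O(\ep^2).
\]
These parameters are measurable in $x$. Let $\nu_{\Phi(x)}$ be the corresponding measure. Then $(A,\nu)$ takes values in $\mathcal G$ and equals $(\gamma I,\delta_\gamma)$ near $\p\Om$. By Section \ref{sec:hom}, it is generated by a consistent sequence.

Uniformly in $x$,
\[
\la\rho\ra\circ\Phi=\rho(\gamma)+\rho'(\gamma)(\lambda_1-\gamma)+\big(\rho(t_0)-\rho(\gamma)-\rho'(\gamma)(t_0-\gamma)\big)\sum_i\theta_i+o(\ep).
\]
Multiplying by $\det D\Phi=1+\ep\dv v+O(\ep^2)$, integrating and using \eqref{eig} proves \eqref{var1}. The variance of $\nu_{\Phi(x)}$ is $t_0\sum_i(\lambda_1-\lambda_i)+O(\ep^2)$. The limit in \eqref{var2} is at least the integral of the variance of $\nu$, which proves \eqref{var2}. The last claim follows from Lemma \ref{lem:basic}.
\end{proof}

\begin{Corollary}\label{cor:fail}
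Let $\rho(t)=|t-c|^p$ with $1<p<\infty$ and $a<c<b$.
\begin{enumerate}
\item[\textup{(i)}] For every $n\ge2$, the lost conductivities contain an open and dense subset of $D^\circ$ in the $L^2$-topology. They include smooth functions arbitrarily close to $c$ in $L^\infty(\Om)$.
\item[\textup{(ii)}] Let $n=2$. Suppose that, near some point of $\Om$, $\gamma$ equals a constant $\gamma_1$ in a sector of opening $\omega\in(0,2\pi)\setminus\{\pi\}$ with vertex at that point, and a constant $\gamma_2$ outside the sector. If $\rho(\gamma_1)\ne\rho(\gamma_2)$, then $\gamma$ is lost.
\item[\textup{(iii)}] Let $n=2$ and $p>2$. If $\gamma=c$ near $\p\Om$ and $\gamma\not\equiv c$, then $\gamma$ is lost.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) Take $t_0=a$. Then $g$ and $\kappa$ are bounded continuous functions of the value $\gamma\in(a,b)$. Hence the set of $\gamma$ with $I(v)<0$ for some $v$ is open. Moreover $g(c)=0<g(t)$ for $t\in(a,c)$.

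We use Ornstein's theorem \cite{Orn,KK}: if $L_1,L_2$ are linear maps on $\R^{n\times n}$ and $\|L_2Dv\|_1\lesssim\|L_1Dv\|_1$ for all $v\in C_c^\infty(\R^n;\R^n)$, then $\ker L_1\subset\ker L_2$. Together with scaling, it shows that every ball $B\subset\Om$ supports fields $v$ for which $\|\dv v\|_1/\|N(v)\|_1$ is arbitrarily large. Fix $t\in(a,c)$. Redefine $\gamma$ to be $t$ on $\{\dv v<0\}$ and $c$ on the rest of $B$. Since $\int\dv v=0$,
\[
I(v)\le-\tfrac12g(t)\|\dv v\|_1+C\|N(v)\|_1<0
\]
for a suitable $v$. As $B$ is arbitrarily small, this proves density. The smooth examples are obtained by starting from $\gamma=c$, taking $t$ close to $c$ and mollifying.

(ii) Put the vertex at $0$. Let $v=\chi(\log|z|)/z$, where $\chi\in C_c^\infty(\R)$ rises monotonically from $0$ to $1$, stays there on a long interval, and falls monotonically to $0$. We place its support so far to the left that $v$ is supported in the given neighborhood. Then $\db v=\chi'/(2|z|^2)$ and $\p v=(\chi'/2-\chi)/z^2$. Hence
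\[
\int|\db v|=2\pi,\qquad\Big|\int\rho(\gamma)\p v\Big|=|\rho(\gamma_1)-\rho(\gamma_2)|\,|\sin\omega|\int_\R\chi .
\]
If $\int\chi$ is large, a unimodular multiple of $v$ makes $I$ negative.

(iii) Let $v=-\chi z$, where $\chi\in C_c^\infty(\Om)$ equals $1$ near the support of $\gamma-c$, and let $t_0=\gamma-r$ with small $r>0$. On the support of $\db v$ we have $\kappa=2c(c-r)r^{p-2}$. Thus $I(v)=-2\cR(\gamma)+O(r^{p-2})<0$ for small $r$.
\end{proof}

\section{Characterization of convergence in the plane}

From now on, $\Om\subset\C$ is simply connected. For $\theta\le1$ we consider the following condition.
\begin{enumerate}
\item[{\bf (B$_\theta$)}] There is a holomorphic function $H$ on $\Om$ such that
\[
\big|S[(\gamma-c)^2]-H\big|\le2\gamma(\gamma-c+\theta a)\quad\text{a.e. in }\Om.
\]
\end{enumerate}

\begin{Theorem}\label{the:main}
Let $\rho(t)=(t-c)^2$ with $c\ge0$, and let $\gamma\in D^\circ$. If {\bf (B$_1$)} holds, then every consistent sequence with $\limsup\cR(\sigma_j)\le\cR(\gamma)$ converges to $\gamma$ in $L^2(\Om)$, and so $\gamma$ is recovered. If {\bf (B$_1$)} fails, then $\gamma$ is lost.
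\end{Theorem}

\begin{Remark}
By Lemma \ref{lem:dual}, {\bf (B$_1$)} only concerns infinitesimal deformations. The theorem shows that it controls all quasiconformal deformations and all microstructures. This resembles the equivalence of extremality and infinitesimal extremality in Teichm\"uller theory \cite{RS}. Extremal quasiconformal maps were used for a different question in impedance tomography in \cite{KLO}.
\end{Remark}

We first bound the penalty of an anisotropic mixture from below.

\begin{Lemma}\label{lem:point}
Let $\gamma\in(a,b)$, $K\ge1$ and $\xi\ge-2a$ be numbers. Suppose that a probability measure $\nu$ on $[a,b]$ satisfies \eqref{bounds} with $\lambda_1=\gamma K$ and $\lambda_2=\gamma/K$. Then
\begin{equation}\label{point}
Q:=\la(t-\gamma)^2+\xi(t-\gamma)\ra\ge\kappa(K-1)+\vartheta\frac{(K-1)^2}K,
\end{equation}
where
\begin{equation}\label{kth}
\kappa:=\gamma(\xi+2a),\qquad\vartheta:=\begin{cases}a(\gamma+a)&\text{if }\xi<0,\\ \gamma^2+3a\gamma&\text{if }\xi\ge0.\end{cases}
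\end{equation}
Furthermore, $Q=0$ implies $\nu=\delta_\gamma$.
\end{Lemma}
\begin{proof}
An algebraic identity gives
\[
Q=\Big\la\frac{(t-\gamma)^2(t-a)}{t+a}\Big\ra+a(\gamma+a)^2\Big\la\frac2{t+a}-\frac2{\gamma+a}\Big\ra+(\xi+2a)\la t-\gamma\ra.
\]
The first term is nonnegative. By \eqref{bounds}, the third is at least $\kappa(K-1)$, and the second is at least
\[
\frac{a\gamma(\gamma+a)}{\gamma-a}\,\frac{(K-1)^2}K\ge a(\gamma+a)\frac{(K-1)^2}K.
\]
This proves \eqref{point} for $\xi<0$. For any $\xi\ge-2a$, the equality $Q=0$ forces all three terms to vanish. The first then shows that $\nu$ is supported in $\{a,\gamma\}$, and the second that $\nu(\{a\})=0$.

Now let $\xi\ge0$, $\tau=\gamma K$ and $F(t)=(t-\gamma)^2+\xi(t-\gamma)$. For $t\ge a$,
\[
F(t)\ge F(\tau)+F'(\tau)(t-\tau)+a(t-2\tau+\tau^2/t).
\]
Since $F'(\tau)\ge0$, the first two bounds in \eqref{bounds} give $Q\ge F(\tau)+a\gamma(K^3-K)$. It remains to use $K^3-K\ge2(K-1)+3(K-1)^2$.
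\end{proof}

\begin{Proposition}\label{pro:suff}
Suppose that $\rho(t)-t^2$ is convex. Put $w=\rho(\gamma)$, $\xi=\rho'(\gamma)$ and $d=w+2ac$, and define $\kappa,\vartheta$ by \eqref{kth}. Assume \eqref{dual} and
\begin{equation}\label{window}
(d-\kappa)^2<4d\vartheta\quad\text{a.e. in }\Om.
\end{equation}
Then every consistent sequence with $\limsup\cR(\sigma_j)\le\cR(\gamma)$ converges to $\gamma$ in $L^2(\Om)$.
\end{Proposition}
\begin{proof}
Note that $d>0$ by \eqref{window}, and that $\xi\ge-2a$ because \eqref{dual} implies $\kappa\ge0$. It suffices to treat a subsequence generating a pair $(A,\nu)$. Then $\Lambda_A=\Lambda_\gamma$, so $A=\Phi_*\gamma$ with $\Phi$ as in Proposition \ref{pro:ALP}. We have $v:=\Phi-z\in H_0^1(\Om;\C)$. Quasiconformal maps and their inverses preserve null sets and obey the change of variables formula \cite{AIM}.

Let $s_\pm=|\p\Phi|\pm|\db\Phi|$ be the singular values of $D\Phi$, and put $J=s_+s_->0$ and $K=s_+/s_-$. The eigenvalues of $A\circ\Phi$ are $\gamma K$ and $\gamma/K$. By Lemma \ref{lem:bounds}, we may apply Lemma \ref{lem:point} to $\nu_{\Phi(x)}$ for a.e.\ $x$. The convexity assumption gives $\la\rho\ra\circ\Phi\ge w+Q$. Since $\int J=|\Om|$,
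\begin{equation}\label{upper}
\int_\Om J(d+Q)\le\lim\cR(\sigma_j)+2ac|\Om|\le\int_\Om d.
\end{equation}

On the other hand, \eqref{point} and \eqref{window} imply
\[
4d(d+Q)\ge4d^2+4d\kappa(K-1)+(d-\kappa)^2\frac{(K-1)^2}K
=\Big((d+\kappa)\sqrt K+\frac{d-\kappa}{\sqrt K}\Big)^2,
\]
with strict inequality where $K>1$. Consequently,
\[
J(d+Q)+d\ge2\sqrt{Jd(d+Q)}\ge(d+\kappa)s_++(d-\kappa)s_-=2d|\p\Phi|+2\kappa|\db\Phi|.
\]
Using $|\p\Phi|\ge1+\Re\p v$, we obtain
\begin{equation}\label{calib}
J(d+Q)\ge d+2\big(d\Re\p v+\kappa|\db v|\big),
\end{equation}
again with strict inequality where $K>1$. The bracket has a nonnegative integral, because $\int\p v=0$ and \eqref{dual} extends to $H^1_0$. Comparison with \eqref{upper} gives $K=1$ a.e. Thus $\db v=0$, and so $v=0$. Now \eqref{upper} gives $Q=0$, whence $\nu=\delta_\gamma$ a.e. This means that $\sigma_j\to\gamma$ in $L^2(\Om)$.
\end{proof}

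\begin{proof}[Proof of Theorem \ref{the:main}]
Here $w=(\gamma-c)^2$. Both \eqref{kth} and Theorem \ref{the:nec} with $t_0=a$ have $\kappa=2\gamma(\gamma-c+a)$. By Lemma \ref{lem:dual}, {\bf (B$_1$)} is equivalent to \eqref{dual}. If it fails, $\gamma$ is lost by Theorem \ref{the:nec}.

If it holds, then $c\le\gamma+a$, and we only have to verify \eqref{window}. We have
\[
d=(\gamma-c)^2+2ac>0,\qquad d-\kappa=(c-\gamma)(c+\gamma+2a).
\]
Where $c\le\gamma$, it follows that $(d-\kappa)^2\le4d(\gamma+a)^2<4d(\gamma^2+3a\gamma)$. Where $r:=c-\gamma\in(0,a]$, we have $d=r^2+2ar+2a\gamma\ge r^2(2\gamma+3a)/a$. Therefore
\[
(d-\kappa)^2\le r^2(2\gamma+3a)^2\le ad(2\gamma+3a)<4da(\gamma+a).\qedhere
\]
\end{proof}

\begin{Corollary}
Let $\rho(t)=|t-c|^p$ with $a<c<b$.
\begin{enumerate}
\item[\textup{(i)}] Let $p=2$. Let $\gamma$ equal $t\in(a,b)$ on a disc compactly contained in $\Om$, and $c$ elsewhere. Then $\gamma$ is recovered if $c-a\le t\le c+\sqrt{2ac}$, and lost otherwise.
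\item[\textup{(ii)}] Let $1<p\le2$ and let $h\in L^\infty(\Om)$ be real. If $S|h|^p-H$ is bounded in $\Om$ for some holomorphic $H$, then $c+rh$ is recovered for all small $|r|$. Otherwise $c+rh$ is lost for every $r\ne0$ with $c+rh\in D^\circ$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) For the disc $\{|z|<r\}$, the function $S[(\gamma-c)^2]$ vanishes inside and equals $-(t-c)^2r^2/z^2$ outside. Thus {\bf (B$_1$)} holds with $H=0$ if $t\ge c-a$ and $(t-c)^2\le2ac$. Conversely, {\bf (B$_1$)} implies $t\ge c-a$. Averaging $z^2(S[(\gamma-c)^2]-H)$ over circles with radii decreasing to $r$ shows that it also implies $(t-c)^2\le2ac$. Finally, $a<\sqrt{2ac}$.

(ii) Multiplying $\rho$ by a constant only rescales $\alpha$ and $\eta$, so we may assume that $\rho(t)-t^2$ is convex. In Proposition \ref{pro:suff}, $w$ is then a fixed multiple of $|r|^p|h|^p$, while $d$ and $\kappa$ tend uniformly to $2ac$ as $r\to0$. Hence \eqref{dual} and \eqref{window} hold for small $|r|$. The second claim follows from Theorem \ref{the:nec} and Lemma \ref{lem:dual}.
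\end{proof}

\section{VSC and convergence rates for \eqref{Tik}}

In this section $\rho(t)=(t-c)^2$. We ask for $\beta>0$ and an index function $\Psi$, i.e., a continuous strictly increasing function with $\Psi(0)=0$, such that
\begin{equation}\label{VSC}
\beta\|\sigma-\gamma\|_2^2\le\cR(\sigma)-\cR(\gamma)+\Psi(\|\Lambda_\sigma-\Lambda_\gamma\|_Y)\quad\forall\sigma\in D.
\end{equation}
We shall use the concave index function $\Psi_s(\delta):=\big(\log(e^{2s+1}+\delta^{-1})\big)^{-2s}$.

\begin{Theorem}\label{the:vsc}
\textup{(i)} If \eqref{VSC} holds for some $\beta>0$ and some index function, then {\bf (B$_{1-\beta}$)} holds.

\textup{(ii)} If $\gamma\in D^\circ\cap H^s(\Om)$ with $s>3$ and {\bf (B$_\theta$)} holds for some $\theta<1$, then \eqref{VSC} holds with $\Psi=C\Psi_s$ for some $\beta,C>0$.
\end{Theorem}

\begin{Corollary}\label{cor:rate}
Under the assumptions of Theorem \ref{the:vsc} \textup{(ii)}, choose $\alpha=\delta$. Then every $\delta$-minimizer $\sigma^\delta$ of \eqref{Tik} satisfies
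\[
\|\sigma^\delta-\gamma\|_2=O(|\log\delta|^{-s})\quad\text{as }\delta\to0^+.
\]
\end{Corollary}
\begin{proof}
Comparison with $\gamma$ gives $\cR(\sigma^\delta)\le\cR(\gamma)+2\delta$ and $\|\Lambda_{\sigma^\delta}-\Lambda_\gamma\|_Y\lesssim\sqrt\delta$. We insert these bounds into \eqref{VSC}.
\end{proof}

The parameter choice does not require knowledge of $s$. The Appendix shows that no method achieves a larger exponent. The main step towards Theorem \ref{the:vsc} is the following estimate, which does not use {\bf (B$_\theta$)}.

\begin{Theorem}\label{the:stab}
Let $\gamma\in D^\circ\cap H^s(\Om)$ with $s>3$. Then
\begin{equation}\label{stab}
\|\sigma-\gamma\|_{H^s(\Om)^*}\lesssim\|\sigma-\gamma\|_2^2+\Psi_s(\|\Lambda_\sigma-\Lambda_\gamma\|_Y)\quad\forall\sigma\in D.
\end{equation}
\end{Theorem}

\begin{Remark}
Without the quadratic term, \eqref{stab} would be a stability estimate of the type assumed in \cite{CY}. Such an estimate is false for every $\gamma\in D^\circ$ and every index function. Indeed, Theorem \ref{the:nec} with $\rho(t)=t$ gives consistent sequences with $\lim\int\sigma_j\ne\int\gamma$.
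\end{Remark}

\subsection{Products of solutions}

Let $\gamma\in H^s(\Om)$ with $s>3$. We fix a disc $B\supset\overline\Om$ and extend $\gamma$ to a positive function on $\C$ such that $\gamma-1\in H^s(\C)$ has compact support in $B$. We identify $H^r(\Om)^*$ with the elements of $H^{-r}(\C)$ supported in $\overline\Om$, and write $\la\cdot,\cdot\ra$ for the bilinear pairing.

We use the first-order formulation of Brown and Uhlmann \cite{BU}. Put $q:=-\p\log\sqrt\gamma\in H^{s-1}\subset C^1$, and let $\cV$ be the real vector space of solutions $\psi\in H^1_{\rm loc}(\C)$ of
\[
\db\psi=q\bar\psi.
\]
By elliptic regularity, $\cV\subset H^s_{\rm loc}(\C)$. A direct computation shows that $\cV$ consists of the functions $\sqrt\gamma\,\p u$, where $u$ is real and $\nabla\cdot(\gamma\nabla u)=0$ in $\C$.

Let $\cP$ be the space of finite sums $(X,Z)=\sum_i\pm(|\psi_i|^2,\psi_i^2)$ with $\psi_i\in\cV$. It contains $(\Re\psi\overline{\psi'},\psi\psi')$ for all $\psi,\psi'\in\cV$, and its elements satisfy $\db Z=2qX$. The associated matrix field
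\begin{equation}\label{M}
M:=\sum_i\pm\nabla u_i\otimes\nabla u_i\quad\text{has the eigenvalues}\quad 2(X\pm|Z|)/\gamma.
\end{equation}

For holomorphic polynomials $\varphi$ and $H$, put $e_\varphi:=e^{\varphi-\bar\varphi}$ and consider the system
\begin{equation}\label{CGO}
m_1=H+\cC(qm_2),\qquad m_2=\overline{e_\varphi}\,\bar\cC(e_\varphi\bar qm_1).
\end{equation}
A solution gives $\psi_\lambda:=\lambda e^\varphi m_1+\overline{\lambda e^\varphi m_2}\in\cV$ for all $\lambda\in\C$. Primes denote the same objects for the phase $-\varphi$ and $H=1$. Then
\begin{equation}\label{prod}
\Re(\psi_\lambda\overline{\psi'_{\lambda'}})=\Re\big(\lambda\overline{\lambda'}e_\varphi P+\lambda\lambda'(m_1m_2'+m_2m_1')\big),\qquad P:=m_1\overline{m_1'}+m_2\overline{m_2'}.
\end{equation}
Averaging over $(\lambda,\lambda')$ and $(i\lambda,i\lambda')$ removes the second term. Thus the real and imaginary parts of $e_\varphi P$ are first components of elements of $\cP$. For $\varphi=ikz$, $k\in\C$, we write $e_k$ and $P_k$.

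\begin{Lemma}\label{lem:CGO}
For $\varphi=ikz$ and large $|k|$, the system \eqref{CGO} has a solution depending continuously on $k$. As $|k|\to\infty$, we have $m_1\to H$ in $H^s(B)$ and $m_2\to0$ in $H^{s-1}(B)$. If $H=1$, then $P_k\to1$ in $H^s(B)$.
\end{Lemma}
\begin{proof}
The operator $G_k:=\overline{e_k}\,\bar\cC e_k$ is convolution with a kernel of modulus $1/(\pi|z|)$. On functions supported in $B$, it is therefore bounded from $H^{s-1}$ to $H^{s-1}(2B)$ and on $L^\infty$, uniformly in $k$. The identity $ikG_kf=f-G_k\p f$ and density show that $G_k\to0$ strongly between the first two spaces.

The map $m\mapsto\bar qm$ is compact from $H^s(2B)$ to $H^{s-1}$. Hence $m\mapsto\cC(qG_k(\bar qm))$ tends to zero in the operator norm of $H^s(2B)$. A Neumann series gives the solution and the first two limits, on $2B$.

Since $\bar qm_1$ is bounded in $C^1$, the same identity gives $\|m_2\|_\infty\lesssim|k|^{-1}$. From $\p m_2=\bar qm_1-ikm_2$ and interior regularity we get $\|m_2\|_{H^s(B)}=o(|k|)$. The product estimate $\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}$ now gives $m_2\overline{m_2'}\to0$ in $H^s(B)$.
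\end{proof}

We normalize the Fourier transform by $\hat f(k):=\la f,e_k\ra$, and we let $L^2_r$ have the norm $\|(1+|k|)^rg\|_2$. With $H=1$ and a large $k_0\ge1$, define
\[
\cA f(k):=1_{\{|k|>k_0\}}\la f,e_kP_k\ra,\qquad f\in H^s(\Om)^*.
\]

\begin{Lemma}\label{lem:A}
If $k_0$ is large enough, the following holds for $r\in\{-s,1-s,0,1\}$ and $f\in H^s(\Om)^*$. We have $f\in H^r(\C)$ if and only if $\cA f\in L^2_r$, and
\begin{equation}\label{equiv}
\|f\|_{H^r(\C)}\cong\|\cA f\|_{L^2_r}+\|\hat f\|_{L^2(|k|\le k_0)}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\chi\in C_c^\infty(B)$ equal $1$ near $\overline\Om$. Put $E_k=\chi(P_k-1)$ and $\ep_0=\sup_{|k|>k_0}\|E_k\|_{H^s}$. Then
\[
(I+\mathcal K)\hat f=\cA f+1_{\{|k|\le k_0\}}\hat f,\qquad
\mathcal Kg(k):=\frac{1_{\{|k|>k_0\}}}{\pi^2}\int\hat E_k(k-l)g(l)\,dl.
\]
As $E_k$ has fixed compact support, $|\hat E_k(l)|\lesssim\ep_0(1+|l|)^{-s}$. For $r=0,1$, the bound $1+|k|\le(1+|l|)(1+|k-l|)$ and Young's inequality give $\|\mathcal K\|_{B(L^2_r)}\lesssim\ep_0$, since $s-1>2$. For $r=-s,1-s$, we use
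\[
(1+|k|)^r(1+|l|)^{-r}\lesssim1+(1+|k|)^r(1+|k-l|)^{s}.
\]
The first term is treated by Young's inequality. The second is treated by the Cauchy--Schwarz inequality in $l$, since $(1+|k|)^r\in L^2$. Again $\|\mathcal K\|_{B(L^2_r)}\lesssim\ep_0$. By Lemma \ref{lem:CGO}, $\ep_0\to0$ as $k_0\to\infty$. Thus the same Neumann series inverts $I+\mathcal K$ on all four spaces.
\end{proof}

We fix such a $k_0$. The next proof uses the quadratic phases of Bukhgeim \cite{Buk}.

\begin{Lemma}\label{lem:dense}
\textup{(i)} If $f\in H^s(\Om)^*$ and $\la f,X\ra=0$ for all $(X,Z)\in\cP$, then $f=0$.

\textup{(ii)} Every pair $(X,Z)\in H^{s-1}(\Om;\R)\times C(\overline\Om;\C)$ with $\db Z=2qX$ in $\Om$ belongs to the closure of $\cP$ in this product space.
\end{Lemma}
\begin{proof}
(i) By \eqref{prod}, $\cA f=0$. Hence $f\in H^1(\C)$ by Lemma \ref{lem:A}. Let $\varphi=i\tau(z-z_0)^2$ with $\tau\ge2$, and put $\ep_\tau=\tau^{-1}\log\tau$. We claim that, uniformly in $z_0\in\C$,
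\begin{equation}\label{osc}
\|e_\varphi g\|_{H^{-1}(\C)}\lesssim\ep_\tau\|g\|_{H^1(\C)}.
\end{equation}
Let $\|g\|_{H^1}=1$, and split $g=g_1+g_2$ with $\hat g_1=1_{\{|k|\le\tau\}}\hat g$. Then $\|g_2\|_2\lesssim\tau^{-1}$ and $\|\hat g_1\|_1\lesssim\sqrt{\log\tau}$. Since $|\widehat{e_\varphi}|=\pi/(2\tau)$, the Fourier transform of $e_\varphi g_1$ is $O(\tau^{-1}\sqrt{\log\tau})$. Using this for $|k|\le\tau$ and Plancherel's theorem for $|k|>\tau$ proves \eqref{osc}.

By \eqref{osc}, the system \eqref{CGO} with $H=1$ is solvable by contraction for $m_1\in H^1(B)$ when $\tau$ is large, and
\[
\|m_1-1\|_{H^1(B)}+\|m_2\|_{L^2(B)}\lesssim\ep_\tau,\qquad\|e_\varphi m_2\|_{H^1(B)}\lesssim1.
\]
The Gagliardo--Nirenberg inequality gives $\|m_2\|_{L^3(B)}\lesssim\ep_\tau^{2/3}$. The same bounds hold for the primed functions. Write
\[
P-1=(m_1-1)+(\overline{m_1'}-1)+(m_1-1)(\overline{m_1'}-1)+m_2\overline{m_2'}.
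\]
We apply \eqref{osc} to $f$ for the first two terms, and H\"older's inequality with three $L^3$-norms for the others. Since $\int fe_\varphi P=0$, this gives
\[
\int fe_\varphi=O(\ep_\tau^{4/3})=o(\tau^{-1})\quad\text{uniformly in }z_0.
\]
As a function of $z_0$, $(2\tau/\pi)\int fe_\varphi$ is obtained from $f$ by a unimodular Fourier multiplier that tends to $1$. It therefore converges to $f$ in $L^2(\C)$, and so $f=0$.

(ii) Take $\varphi=ikz$ and a polynomial $H$. Average the pairs $(\Re\psi_\lambda\overline{\psi'_{\lambda'}},\psi_\lambda\psi'_{\lambda'})$ over $(\lambda,\lambda')=(1,1)$ and $(i,-i)$. This removes the first term in \eqref{prod}. By Lemma \ref{lem:CGO}, the average tends to $(0,H)$ as $|k|\to\infty$. By Mergelyan's theorem, the closure of $\cP$ thus contains $(0,H)$ for every $H\in C(\overline\Om)$ that is holomorphic in $\Om$.

For every pair as in the statement, and in particular for every element of $\cP$, the function $Z-2\cC(1_\Om qX)$ is of this kind. The map $X\mapsto\cC(1_\Om qX)$ is continuous from $H^{s-1}(\Om)$ to $C(\overline\Om)$. It therefore suffices to approximate $X$ by first components of elements of $\cP$, which is possible by (i) and the Hahn--Banach theorem.
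\end{proof}

\subsection{Stability with a quadratic defect}

For $\sigma\in D$ we now write
\[
h:=\sigma-\gamma,\qquad f:=h/\gamma,\qquad\ep:=\|h\|_2,\qquad\delta:=\|\Lambda_\sigma-\Lambda_\gamma\|_Y,
\]
and we put $\sigma=\gamma$ outside $\Om$. If $\nabla\cdot(\gamma\nabla u)=0$ and $u_\sigma$ is the solution for $\sigma$ in $\Om$ with the same trace, then
\begin{equation}\label{energy}
\int_\Om h|\nabla u|^2=\la(\Lambda_\sigma-\Lambda_\gamma)u,u\ra+\int_\Om\sigma|\nabla(u_\sigma-u)|^2.
\end{equation}
The last integral is at most $a^{-1}\|\nabla u\|_{L^\infty(\Om)}^2\ep^2$. Hence
\begin{equation}\label{crude}
|\la f,X\ra|\le C_X(\ep^2+\delta)\quad\text{for each }(X,Z)\in\cP.
\end{equation}
For the products $e_kP_k$, this argument gives a constant that grows exponentially in $|k|$. We show that the coefficient of $\ep^2$ in fact grows at most linearly. To this end we compare the logarithms of exponentially growing solutions, of the kind introduced by Astala and P\"aiv\"arinta \cite{AP}.

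\begin{Lemma}\label{lem:quad}
There is a constant $C$ such that
\[
|\cA f(k)|\le C|k|\ep^2+e^{C|k|}\delta\quad\text{for all }\sigma\in D\text{ and }|k|>k_0.
\]
\end{Lemma}
\begin{proof}
Since $|\cA f(k)|\lesssim\ep$, we may assume that $\ep$ is small. Put $\mu=(\gamma-\sigma)/(\gamma+\sigma)$. Then $|\mu|\le\mu_0:=(b-a)/(b+a)<1$ and $2\mu=-f+O(f^2)$. Fix unimodular $\lambda,\lambda'$, and let $\psi=\psi_\lambda$ and $\psi'=\psi'_{\lambda'}$ correspond to $\varphi=ikz$ and $H=1$. By \eqref{prod}, it suffices to prove the asserted bound for $\int\mu\Re(\psi\overline{\psi'})$.

\emph{Step 1: construction of solutions.} For real $u,\tilde u$, let $W=\sqrt\gamma\,u+i\tilde u/\sqrt\gamma$. Then
\[
\db W+\bar q\overline W=\sqrt\gamma\,\db u+i\db\tilde u/\sqrt\gamma,\qquad
\p W+q\overline W=\sqrt\gamma\,\p u+i\p\tilde u/\sqrt\gamma.
\]
Hence the equation
\begin{equation}\label{Belt}
\db W+\bar q\overline W=\mu\,\overline{(\p W+q\overline W)}
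\end{equation}
is equivalent to $\db\tilde u=i\sigma\db u$. This says that $\nabla\cdot(\sigma\nabla u)=0$ and that $\tilde u$ is the stream function of $\sigma\nabla u$.

We seek $W=\frac{2\lambda}{ik}e^{ikz+\omega}$. With the unimodular function $E=\overline W/W$, equation \eqref{Belt} becomes
\begin{equation}\label{log}
\db\omega+\bar qE=\mu\big(E\,\overline{(ik+\p\omega)}+\bar q\big).
\end{equation}
Choose $r>2$ with $\mu_0\|S\|_{B(L^r)}<1$. Given $\omega\in C(\overline B)$, form $E$ and solve
\[
g-\mu E\,\overline{Sg}=-\bar qE+\mu(E\,\overline{ik}+\bar q)
\]
in $L^r(\C)$. The solution is supported in $B$, depends continuously on $\omega$, and satisfies $\|g\|_r\lesssim|k|$. Schauder's theorem gives a fixed point of $\omega\mapsto\cC g$. It solves \eqref{log}, is holomorphic outside $\overline B$, vanishes at infinity, and satisfies $\|\omega\|_\infty+\|\nabla\omega\|_r\lesssim|k|$. In particular, $\|u\|_{H^1(\Om)}\le e^{C|k|}$.

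Let $W_0,\omega_0,E_0$ be the corresponding objects for $\mu=0$. Then $\|\omega_0\|_\infty\lesssim1$. The function $\frac12(\p W_0+q\overline{W_0})$ belongs to $\cV$ and equals $e^{ikz}(\lambda+o(1))$ at infinity. So does $\psi$. Lemma \ref{lem:sim}, applied to $e^{-ikz}$ times their difference, shows that they coincide. With $G:=\overline{ik+\p\omega_0}$, Lemma \ref{lem:CGO} and \eqref{CGO} therefore give
\begin{equation}\label{G}
W_0(E_0G+\bar q)=2\bar\psi,\qquad|G|\lesssim|k|,\qquad|W_0\psi'|\lesssim|k|^{-1}.
\end{equation}

\emph{Step 2: an interior identity.} The difference $v=\omega-\omega_0$ satisfies
\begin{equation}\label{veq}
\db v+\bar q(E-E_0)=\mu(E\,\overline{\p v}+EG+\bar q),\qquad E=E_0e^{\bar v-v}.
\end{equation}
As $\bar v-v$ is imaginary, $|E-E_0|\le2|v|$ and $|E-E_0-E_0(\bar v-v)|\le2|v|^2$. Lemma \ref{lem:sim} and the isometry property of $S$ give
\[
\|v\|_{L^2(B)}\lesssim\|\mu\|_4\|\p v\|_2+|k|\ep,\qquad
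(1-\mu_0)\|\p v\|_2\lesssim\|v\|_{L^2(B)}+|k|\ep.
\]
Since $\|\mu\|_4\lesssim\sqrt\ep$ is small, we conclude that $\|v\|_{H^1(B)}\lesssim|k|\ep$. Consequently, \eqref{veq} can be written as
\[
\db v+\bar qE_0(\bar v-v)=\mu(E_0G+\bar q)+F,\qquad\|F\|_1\lesssim|k|^2\ep^2.
\]
The equations $\db W_0=-\bar q\overline{W_0}$ and $\db\psi'=q\overline{\psi'}$ imply
\[
\Re\db(W_0\psi'v)=\Re\big[W_0\psi'\big(\db v+\bar qE_0(\bar v-v)\big)\big].
\]
Integrating over $2B$ and using \eqref{G}, we obtain
\begin{equation}\label{inter}
\Big|\int\mu\Re(\psi\overline{\psi'})\Big|\lesssim|k|\ep^2+\max_{\p(2B)}|v|.
\end{equation}

\emph{Step 3: the boundary term.} Let $u_1$ solve $\nabla\cdot(\gamma\nabla u_1)=0$ in $\Om$ with the same trace as $u$, and let $\tilde u_1$ be its stream function. The tangential derivative of $\tilde u-\tilde u_1$ on $\p\Om$ is $(\Lambda_\sigma-\Lambda_\gamma)u$. After adding a constant to $\tilde u_1$, the trace of $\tilde u-\tilde u_1$ thus has a real extension $\zeta$ with $\|\zeta\|_{H^1(\Om)}\le e^{C|k|}\delta$.

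Define $W_1=\sqrt\gamma\,u_1+i(\tilde u_1+\zeta)/\sqrt\gamma$ in $\Om$ and $W_1=W$ outside. Then $W_1\in H^1_{\rm loc}(\C)$ and
\[
\db W_1+\bar q\overline{W_1}=i1_\Om\db\zeta/\sqrt\gamma.
\]
Lemma \ref{lem:sim}, applied to $V=e^{-ikz}(W_1-W_0)$, gives $\|V\|_{L^2(3B)}\le e^{C|k|}\delta$. Outside $\overline B$, the function $V=\frac{2\lambda}{ik}e^{\omega_0}(e^v-1)$ is holomorphic. By the mean value property and the maximum principle, $|e^v-1|\le e^{C|k|}\delta$ on $\C\setminus2B$.

If this bound exceeds $1/2$, the lemma follows from $|\cA f|\lesssim1$ after increasing $C$. Otherwise $|v|\le2|e^v-1|$ on $\C\setminus2B$, because $v$ is continuous and vanishes at infinity. Inserting this into \eqref{inter} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:stab}]
Multiplication by $\gamma$ is an isomorphism of $H^s(\Om)^*$, so it suffices to estimate $f$. We may assume that $\delta$ is small. We use Lemma \ref{lem:quad} for $|k|\le L$, and \eqref{equiv} with $r=0$ for $|k|>L$. This gives
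\[
\|\cA f\|_{L^2_{-s}}\lesssim\ep^2+e^{CL}\delta+L^{-s}\ep\lesssim\ep^2+e^{CL}\delta+L^{-2s}.
\]
Choose $L=|\log\delta|/(2C)$, or let $L\to\infty$ if $\delta=0$. By \eqref{equiv},
\begin{equation}\label{almost}
\|f\|_{H^{-s}}\lesssim\ep^2+\Psi_s(\delta)+\|\hat f\|_{L^2(|k|\le k_0)}.
\end{equation}
Suppose that \eqref{stab} fails. Then there are $\sigma_j\in D$ with $\ep_j^2+\Psi_s(\delta_j)=o(\|f_j\|_{H^{-s}})$. A subsequence of $f_j/\|f_j\|_{H^{-s}}$ converges weakly in $H^s(\Om)^*$. The last seminorm in \eqref{almost} is compact on this space, so the limit is nonzero. By \eqref{crude} and $\delta_j\lesssim\Psi_s(\delta_j)$, the limit annihilates $X$ for all $(X,Z)\in\cP$. This contradicts Lemma \ref{lem:dense} (i).
\end{proof}

\subsection{Proof of Theorem \ref{the:vsc}}

(i) We apply \eqref{VSC} to the sequences of Theorem \ref{the:nec} with $t_0=a$. By \eqref{var1} and \eqref{var2}, $I(v)\ge4\beta a\int\gamma|\db v|$ for all $v$. This is \eqref{dual} with $w=(\gamma-c)^2$ and $\kappa=2\gamma(\gamma-c+(1-\beta)a)$. Lemma \ref{lem:dual} gives {\bf (B$_{1-\beta}$)}.

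(ii) We may assume that $0<\theta<1$. Suppose that the claim is false. Then there are $\sigma_j\in D$ such that, in the notation of the previous subsection,
\begin{equation}\label{contra}
\cR(\sigma_j)-\cR(\gamma)+j\Psi_s(\delta_j)<\ep_j^2/j.
\end{equation}

\emph{Step 1: the rescaled limit.} By \eqref{contra}, $\ep_j>0$, $\delta_j\to0$ and $\limsup\cR(\sigma_j)\le\cR(\gamma)$. Theorem \ref{the:main} gives $\ep_j\to0$. With $X_0:=\gamma(\gamma-c)/2\in H^s(\Om)$,
\begin{equation}\label{expand}
\cR(\sigma_j)-\cR(\gamma)=\ep_j^2+4\la f_j,X_0\ra.
\end{equation}
Combining \eqref{contra}, \eqref{expand} and \eqref{stab}, we find that $(j-C)\Psi_s(\delta_j)\lesssim\ep_j^2$. Hence
\[
\delta_j=o(\ep_j^2),\qquad\|f_j\|_{H^{-s}}\lesssim\ep_j^2.
\]
In particular, $h_j/\ep_j\rightharpoonup0$ in $L^2(\Om)$. Along a subsequence, $f_j/\ep_j^2\rightharpoonup f_\infty$ in $H^s(\Om)^*$. By \eqref{contra} and \eqref{expand},
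\begin{equation}\label{neg}
4\la f_\infty,X_0\ra\le-1.
\end{equation}
Lemma \ref{lem:quad} gives $|\cA f_\infty(k)|\lesssim|k|$. Since $s>3$, Lemma \ref{lem:A} shows that $f_\infty\in H^{s-1}(\Om)^*$.

\emph{Step 2: a one-sided bound.} We claim that for $\theta'>0$ and $(X,Z)\in\cP$,
\begin{equation}\label{claim}
|Z|\le X+\theta'a\gamma/2\ \text{ in }\Om\quad\Longrightarrow\quad4\la f_\infty,X\ra\ge-\theta'.
\end{equation}
The argument is a variant of Tartar's small-amplitude homogenization \cite{Tar90}. For $l=1,2$, let $\zeta_j^l\in H_0^1(\Om)$ be such that $F_j^l:=\sigma_j\nabla\zeta_j^l+h_j\mathbf e_l$ is divergence free. Put $\zeta_j=(\zeta_j^1,\zeta_j^2)$, and let $N_j\ge0$ be the matrix field with entries $\sigma_j\nabla\zeta_j^l\cdot\nabla\zeta_j^m$. Since $\|\dv\zeta_j\|_2\le\|D\zeta_j\|_2$,
\[
a\|D\zeta_j\|_2^2\le\int_\Om\tr N_j=-\int_\Om h_j\dv\zeta_j\le\ep_j\|D\zeta_j\|_2.
\]
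Therefore
\begin{equation}\label{trace}
\|D\zeta_j\|_2\le\ep_j/a,\qquad\int_\Om\tr N_j\le\ep_j^2/a.
\end{equation}
Because $\sigma_j\to\gamma$ in $L^2$ and $h_j/\ep_j\rightharpoonup0$, every weak limit of $\zeta_j^l/\ep_j$ in $H^1_0(\Om)$ solves the homogeneous equation for $\gamma$ and so vanishes. Thus $\zeta_j^l/\ep_j\to0$ strongly and $F_j^l/\ep_j\rightharpoonup0$ weakly in $L^2(\Om)$.

Let $u\in C^2(\overline\Om)$ be one of the functions in \eqref{M}, and put $r_j=u_{\sigma_j}-u-\sum_l\zeta_j^l\p_lu\in H_0^1(\Om)$. For $\phi\in H_0^1(\Om)$, testing $\dv F_j^l=0$ with $\phi\,\p_lu$ gives
\[
\int_\Om\sigma_j\nabla r_j\cdot\nabla\phi=\sum_l\int_\Om(\phi F_j^l-\sigma_j\zeta_j^l\nabla\phi)\cdot\nabla\p_lu.
\]
As $L^2(\Om)$ embeds compactly into $H^{-1}(\Om)$, the right-hand side is $o(\ep_j)\|\phi\|_{H^1}$, uniformly in $\phi$. Hence $\|r_j\|_{H^1}=o(\ep_j)$, and
\[
\Big\|\nabla(u_{\sigma_j}-u)-\sum_l\p_lu\,\nabla\zeta_j^l\Big\|_2=o(\ep_j).
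\]
We insert this into \eqref{energy} and sum with the signs in \eqref{M}. Since $\delta_j=o(\ep_j^2)$,
\[
4\la f_j,X\ra=\int_\Om h_j\tr M=\int_\Om\tr(MN_j)+o(\ep_j^2).
\]
By \eqref{M}, the hypothesis in \eqref{claim} says that $M\ge-\theta'aI$. Thus \eqref{trace} proves \eqref{claim}.

\emph{Step 3: approximation.} With $H$ from {\bf (B$_\theta$)}, put $Z_0=(H-S[1_\Om(\gamma-c)^2])/4$. Then, in $\Om$,
\[
\db Z_0=-\tfrac14\p(\gamma-c)^2=2qX_0,\qquad|Z_0|\le X_0+\theta a\gamma/2.
\]
Hence $Z_0=2\cC(1_\Om qX_0)+H_0$, where $H_0$ is holomorphic and the first term is continuous on $\overline\Om$.

Let $\Xi$ be a conformal map from the unit disc onto $\Om$. It extends to a homeomorphism of the closures, so $\Xi(r\Xi^{-1}(z))\to z$ uniformly as $r\uparrow1$. Replace $H_0$ by $H_0(\Xi(r\Xi^{-1}(\cdot)))$ with $r$ close to $1$. The new function $Z_0$ is continuous on $\overline\Om$ and solves the same equation. By the uniform continuity of $\cC(1_\Om qX_0)$, $X_0$ and $\gamma$, it satisfies the same inequality with a slightly larger $\theta<1$.

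By Lemma \ref{lem:dense} (ii), $(X_0,Z_0)$ is a limit of elements of $\cP$ in $H^{s-1}(\Om)\times C(\overline\Om)$. These eventually satisfy the hypothesis of \eqref{claim} for any fixed $\theta'\in(\theta,1)$. Since $f_\infty\in H^{s-1}(\Om)^*$, we conclude that $4\la f_\infty,X_0\ra\ge-\theta'>-1$. This contradicts \eqref{neg}. \qed

\section{Conclusion}

For the planar Calder\'on problem with an $L^2$-penalty, one family of inequalities decides both convergence and VSC. Condition {\bf (B$_1$)} is equivalent to convergence for all measurable $\gamma\in D^\circ$ (Theorem \ref{the:main}). For $\gamma\in H^s(\Om)$, $s>3$, the validity of {\bf (B$_\theta$)} for some $\theta<1$ is equivalent to VSC and gives the optimal logarithmic exponent (Theorem \ref{the:vsc} and Corollary \ref{cor:rate}). The lower bound $a$ enters these conditions although it is not active at the true solution.

Three questions remain open. First, for $1<p<2$ we have characterized convergence at small contrast, but we have not found the exact threshold. Second, for $n\ge3$ we have only proved necessary conditions, since our sufficiency proof relies on Proposition \ref{pro:ALP}. Third, we have no rates for $s\le3$, and in particular none for recoverable inclusions.

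\section{Appendix}

\subsection{Optimality of the exponent in Corollary \ref{cor:rate}}

The following argument adapts the instability proof of Mandache \cite{Man}, with the Borsuk--Ulam theorem in place of a counting argument. Let $a<c<b$, and let $B_0$ be a disc with $\overline{2B_0}\subset\Om$. Let $\mathcal B$ be the set of all $c+h$, where $h\in H^s(\C;\R)$ is supported in $\overline{B_0}$ and $\|h\|_{H^s}\le r_0$. For small $r_0$, all elements of $\mathcal B$ lie in $D^\circ$ and satisfy {\bf (B$_{1/2}$)} with $H=0$, because $\|S(h^2)\|_\infty\lesssim\|h\|_{H^s}^2$.

\begin{Proposition}
Let $s'>s>3$, and let $\mathcal M_\delta:Y\to L^2(\Om)$, $\delta>0$, be arbitrary maps. Then there is $\gamma\in\mathcal B$ for which $\sup\{\|\mathcal M_\delta(y)-\gamma\|_2\mid\|y-\Lambda_\gamma\|_Y\le\delta\}$ is not $O(|\log\delta|^{-s'})$.
\end{Proposition}
\begin{proof}
Let $\Lambda'$ denote Dirichlet-to-Neumann maps on $2B_0$, and let $\Pi_N$ be the projection onto trigonometric polynomials of degree at most $N$ on its boundary. For solutions $u_i$ associated with $\sigma_i\in\mathcal B$, the identity
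\[
\la(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})u_1,u_2\ra=\int_{B_0}(\sigma_1-\sigma_2)\nabla u_1\cdot\nabla u_2
\]
holds both on $\Om$ and on $2B_0$. It gives $\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_Y\lesssim\|\Lambda'_{\sigma_1}-\Lambda'_{\sigma_2}\|$. By the decay of harmonic functions with high boundary frequencies, it also gives $\|(\Lambda'_\sigma-\Lambda'_c)(I-\Pi_N)\|\lesssim2^{-N}$. By symmetry, $\Pi_N(\Lambda'_{\sigma_1}-\Lambda'_{\sigma_2})\Pi_N=0$ therefore implies $\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_Y\lesssim2^{-N}$.

Suppose that the claim is false. Then $\mathcal B$ is the union of the $H^s$-closed sets
\[
\{\gamma\in\mathcal B\mid\|\mathcal M_\delta(y)-\gamma\|_2\le m|\log\delta|^{-s'}\text{ whenever }\|y-\Lambda_\gamma\|_Y<\delta<1/m\},\quad m\ge2.
\]
By Baire's theorem, one of them contains a closed ball, with center $\gamma_0$ and radius $r_1>0$, say. Consider the span of more than $(2N+1)^2$ disjointly supported translates in $B_0$ of a fixed bump rescaled to width $\cong N^{-1}$. On this space, $\|h\|_{H^s}\lesssim N^s\|h\|_2$. By the Borsuk--Ulam theorem, it contains $h$ with $\|h\|_{H^s}=r_1$ and
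\[
\Pi_N(\Lambda'_{\gamma_0+h}-\Lambda'_{\gamma_0-h})\Pi_N=0.
\]
Taking $y=\Lambda_{\gamma_0+h}$ and $\delta=C2^{-N}$, we obtain $r_1N^{-s}\lesssim\|h\|_2\lesssim mN^{-s'}$. This is impossible for large $N$.
\end{proof}

\end{document}
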